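\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\check H}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\tor}{\operatorname{Tor}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the universal acyclic resolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Levin. For $n\geq 2$, each
compactum $X$ is the image of a compactum $Z$ of $\dim\leq n+1$ under a
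$UV^{n-1}$-map which is $G$-acyclic and satisfies
$\dim_G Z\leq\max\{\dim_G X,2\}$ for all abelian groups $G$ with
$\dim_G X\leq n$. The proof rests on one Mayer--Vietoris computation over a
path space and on obstruction theory in nerves of covers.

\bigskip\noindent
{\bf Math. Subj. Class.:} 55M10, 54F45.
\end{abstract}

\section{Introduction}

The aim of this note is to give a simpler proof of a theorem of M.~Levin.

\begin{theorem}[\cite{univ}]\label{main}
Given a compactum $X$ and an integer $n\geq 2$, one can find a compactum $Z$
with $\dim Z\leq n+1$ and a $UV^{n-1}$-map $r$ of $Z$ onto $X$ such that the
following holds. Whenever $G$ is an abelian group, $2\leq k\leq n$ and
$\dim_G X\leq k$, the map $r$ is $G$-acyclic and $\dim_G Z\leq k$.
\end{theorem}

Here a compactum is a compact metric space, and $\dim_G X\leq k$ means that
the \v Cech groups $\h^{k+1}(X,A;G)$ vanish for all closed $A\subset X$.
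We call $r$ {\em $G$-acyclic} if the reduced \v Cech cohomology of its fibers
with coefficients in $G$ is zero. We call $r$ a {\em $UV^{n-1}$-map} if its
fibers are approximately $(n-1)$-connected. That is, once a fiber is embedded
in an ANR, each of its neighborhoods contains a smaller one in which all
spheres of $\dim\leq n-1$ are null-homotopic in the larger one. A limit of an
inverse sequence of $(n-1)$-connected finite complexes has this property
\cite{ms}.

As explained in \cite{univ}, Theorem \ref{main} contains two earlier results.
The first was obtained for $G=\Q$ by Dranishnikov \cite{rat} and for many other
groups by Koyama and Yokoi \cite{ky}. The second refines the Edwards--Walsh
theorem \cite{walsh}.

\begin{theorem}[\cite{acyc}]
If $n\geq2$, a compactum with $\dim_G\leq n$ is a $G$-acyclic image of a
compactum with $\dim_G\leq n$ and $\dim\leq n+1$.
\end{theorem}

\begin{theorem}[\cite{cell}]
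If $n\geq2$, a compactum $X$ with $\dim_\Z X\leq n$ is a cell-like image of a
compactum $Z$ with $\dim Z\leq n$ and $\dim_G Z\leq\max\{\dim_G X,2\}$ for all
$G$.
\end{theorem}

Toni\'c \cite{tonic} and Rubin and Toni\'c \cite{rt} have simplified the
proofs of the $n$-dimensional resolution theorems for $\Z$, $\Z_p$ and $\Q$.
Those theorems concern one group at a time and do not give the bounds on
$\dim_G Z$ in Theorem \ref{main}.

We keep the general plan of Dranishnikov \cite{rat,survey} and Levin
\cite{acyc,univ}. The space $Z$ is a limit of complexes in which
$(n+1)$-simplexes are replaced by cells attached with degrees from a set of
primes $\cF$. One extension problem is solved at each step, by lifting to an
auxiliary space of Edwards--Walsh type. The work of carrying out this plan is
reduced in three ways.

First, we compute with the {\em homotopy fiber} of the auxiliary space over
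the base. This makes the base contractible, so one Mayer--Vietoris sequence
gives the homology in all degrees (Proposition \ref{fiber}). In \cite{univ}
the homology of the auxiliary space is controlled only up to degree $n$.
Passing to homotopy groups then takes a case analysis involving localization
maps and Bousfield--Kan completions.

Second, we read $\cF$ off the integral cohomology of $X$. The algebra needed
in degree $n$ then follows from the universal coefficient theorem for all
groups at once (Proposition \ref{algebra}).

Third, we lift by ordinary obstruction theory in nerves of covers
(Proposition \ref{step}). This removes the second resolution of \cite{univ},
the extension theorem for complexes with finitely many homotopy groups, and
the combinatorial liftings and commutativity conditions.

Obstruction theory with coefficients in sheaves of homotopy groups is a known
tool in dimension theory, see for example \cite[Section 7.2.2]{lurie}. Our
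Mayer--Vietoris argument is related to a computation of $H_n$ in
\cite[Section 2]{acyc}. No result from the papers on resolutions is used
below.

\section{Preliminaries}

Groups are abelian, $H_*$ is singular homology, and omitted coefficients are
integral. We fix a non-empty compactum $X$ and $n\geq2$. Besides basic
algebraic topology and sheaf theory, we use three classical facts.

\medskip\noindent
(F1) For a compactum $Y$, $\dim_G Y\leq k$ if and only if the restriction
$\h^k(Y;G)\lo\h^k(A;G)$ is onto for all closed $A\subset Y$. In that case
$\h^j(Y',A;G)=0$ for all $j>k$ and all closed $A\subset Y'\subset Y$. The
groups $G$ with $\dim_G Y\leq k$ are closed under extensions, direct sums and
direct limits. See \cite[Sections 1 and 2]{survey}.

\medskip\noindent
(F2) (Bockstein; see \cite[Theorem 2.1]{survey}.) Let $\sigma$ consist of $0$,
$\Q$ and the groups $\Z_{(p)}$, $\Z_p=\Z/p\Z$, $\Z_{p^\infty}$ for all primes
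$p$. For each group $G$ there is $\sigma(G)\subset\sigma$ such that
$\dim_G Y=\sup\{\dim_H Y:H\in\sigma(G)\}$ for all compacta $Y$.

\medskip\noindent
(F3) For $G\in\sigma$, let $\cC(G)$ be the class of $p$-torsion groups if
$G=\Z_p$ or $\Z_{p^\infty}$, and the class of modules over the ring $G$
otherwise. The homotopy groups of a simply connected space all lie in $\cC(G)$
if and only if its reduced homology groups all do. See \cite{serre} for
torsion groups and \cite[Chapter II, Section 3]{hmr} for modules.

\medskip
Note that
\begin{equation}\label{plusone}
\dim_H X\leq\dim_G X+1\qquad\text{for }G\in\sigma,\ H\in\cC(G).
\end{equation}
Indeed, a $G$-module is the quotient of a free module by a free submodule, so
its dimension is at most $\dim_G X$. A $p$-torsion group is a direct limit of
iterated extensions of $\Z_p$, so its dimension is at most $\dim_{\Z_p}X$.
Finally, $\dim_{\Z_p}X\leq\dim_{\Z_{p^\infty}}X+1$ because of the exact
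sequence $0\to\Z_p\to\Z_{p^\infty}\to\Z_{p^\infty}\to0$.

\medskip
Let $\cF$ be the set of primes $p$ such that $\h^{n+2}(X,A)$ has an element of
order $p$ for some closed $A\subset X$. Let $S(\cF)$ be the set of finite
products of primes from $\cF$, including $1$. An element of a group is
{\em $\cF$-torsion} if a number in $S(\cF)$ annihilates it. We write $\bar H$
for the quotient of a group $H$ by its $\cF$-torsion subgroup.

\begin{proposition}\label{algebra}
Let $G$ be a group with $\dim_G X\leq n$.

{\rm(i)} $G$ is $\cF$-torsion free.

{\rm(ii)} If a homomorphism $G\lo H$ has $\cF$-torsion cokernel, then
$\dim_{\bar H}X\leq n$.
\end{proposition}

\begin{proof}
For any group $H$ and closed $A\subset X$ we have the universal coefficient
sequence
$$0\lo\h^{n+1}(X,A)\otimes H\lo\h^{n+1}(X,A;H)\lo\tor(\h^{n+2}(X,A),H)\lo0.$$
The torsion product of two groups is non-zero exactly when both contain
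elements of the same prime order. Hence $\dim_H X\leq n$ if and only if $H$ is
$\cF$-torsion free and $\h^{n+1}(X,A)\otimes H=0$ for all $A$. This gives (i).

For (ii), let $B$ be the image of $G$ in $\bar H$ and let $C=\h^{n+1}(X,A)$.
We must show that $C\otimes\bar H=0$. Since $C\otimes G=0$, we have
$C\otimes B=0$, so it suffices to show that $C\otimes(\bar H/B)=0$. The group
$\bar H/B$ is the direct sum of its $p$-primary parts $D_p$, $p\in\cF$. For
such $p$ we have $(C/pC)\otimes(B/pB)=0$, so $C=pC$ or $B=pB$. If $C=pC$, then
$C\otimes D_p=0$. If $B=pB$, then $ph\in B$ implies $h\in B$, because $\bar H$
has no $p$-torsion. Thus $D_p=0$ in that case.
\end{proof}

Call a complex $T$ {\em admissible} if it is $(n-1)$-connected and
$\pi_n(T)=H_n(T)$ is $\cF$-torsion.

\begin{proposition}\label{fiber}
Let $G\in\sigma$, $2\leq k\leq n$ and $\dim_G X\leq k$. Let $f$ be a map from
a closed subset $A$ of a finite CW-complex $L$ to $K=K(G,k)$. Then there are a
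space $E$ and maps $\omega:E\lo L$, $f':E\lo K$ with $f'=f\circ\omega$ on
$\omega^{-1}(A)$ such that, for each admissible subcomplex $T$ of $L$, the
space $E_T=\omega^{-1}(T)$ is simply connected and

{\rm(i)} $\pi_i(E_T)$ is $\cF$-torsion free for $2\leq i<n$;

{\rm(ii)} $\dim_{\bar\pi_i(E_T)}X\leq i$ for $2\leq i\leq n$.
\end{proposition}

\begin{proof}
Extend $f$ over an open neighborhood $O$ of $A$. Let $E$ be the set of points
$(l,y,t)\in L\times K\times[0,1]$ such that
$$l\in O\ \text{ and }\ y=f(l)\ \text{ if }t<1,\qquad\qquad
l\notin A\ \text{ if }t>0 .$$
Put $\omega(l,y,t)=l$ and $f'(l,y,t)=y$. Over $A$ we have $t=0$, so
$f'=f\circ\omega$ there.

Let $P$ be the contractible space of paths $\gamma$ in $T$ starting at a base
point. The homotopy fiber of $\omega:E_T\lo T$ is
$$\Phi=\{(\gamma,y,t)\in P\times K\times[0,1]:(\gamma(1),y,t)\in E\}.$$
Cover $P$ by the open sets $U=\{\gamma(1)\in O\}$ and
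$V=\{\gamma(1)\notin A\}$. Cover $\Phi$ by the open sets $\Phi_0=\{t<1\}$ and
$\Phi_1=\{t>0\}$. Moving $t$ to $0$, $1$ and $1/2$ respectively gives
deformation retractions
$$\Phi_0\simeq U,\qquad\Phi_1\simeq V\times K,\qquad
\Phi_0\cap\Phi_1\simeq U\cap V,$$
all compatible with the projection $\Phi\lo P$. Since $K$ is simply connected,
this projection induces equivalences from the fundamental groupoids of the
three sets to those of $U$, $V$ and $U\cap V$. By van Kampen's theorem for
groupoids, $\Phi$ is simply connected.

Now consider the homomorphisms
$$H_i(U\cap V)\stackrel{\alpha}{\lo}H_i(U)\oplus H_i(V\times K)
\stackrel{\beta}{\lo}H_i(U)\oplus H_i(V),$$
where $\alpha$ comes from the Mayer--Vietoris sequence of $\Phi$ and $\beta$
from the projection. Then $\beta\alpha$ is the Mayer--Vietoris homomorphism of
the contractible space $P$. It is therefore injective for all $i$ and
bijective for $i>0$. So $\alpha$ is always injective, and for $i>0$ the
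K\"unneth formula gives
$$H_i(\Phi)\cong\operatorname{coker}\alpha\cong\ker\beta\cong
\bigoplus_{j\geq k}H_{i-j}(V;H_j(K)).$$
By the Hurewicz theorem, $\Phi$ is $(k-1)$-connected and
$\pi_k(\Phi)=H_0(V;G)$ is a direct sum of copies of $G$. By (F3) for $K$, the
displayed groups lie in $\cC(G)$. By (F3) for $\Phi$, so do the groups
$\pi_i(\Phi)$. Using \eqref{plusone} for $i>k$, we obtain
\begin{equation}\label{phi}
\dim_{\pi_i(\Phi)}X\leq i\qquad\text{for all }i\geq2 .
\end{equation}

It remains to use the exact sequence
$$\pi_{i+1}(T)\lo\pi_i(\Phi)\lo\pi_i(E_T)\lo\pi_i(T).$$
It shows that $E_T$ is simply connected. Let $2\leq i<n$. Then $\pi_i(T)=0$
and $\pi_{i+1}(T)$ is $\cF$-torsion, while $\pi_i(\Phi)$ is $\cF$-torsion free
by \eqref{phi} and Proposition \ref{algebra}(i). Hence
$\pi_i(E_T)\cong\pi_i(\Phi)$, which proves (i) and (ii) for $i<n$. For $i=n$
the cokernel of $\pi_n(\Phi)\lo\pi_n(E_T)$ is $\cF$-torsion, and (ii) follows
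from \eqref{phi} and Proposition \ref{algebra}(ii).
\end{proof}

By a {\em cover} we mean a finite family $\cU$ of subsets of $X$ whose
interiors cover $X$. Its nerve is $N(\cU)$. We identify a simplex $\Delta$ of
$N(\cU)$ with its set of vertices, and write $\cap\Delta$ for their
intersection in $X$. For non-empty $W\subset X$ put
$$\cU(W)=\{U\in\cU:W\subset U\}.$$
This is a simplex of $N(\cU)$ or is empty, and it can only grow when $W$
shrinks.

Suppose we are given groups $A(\Delta)$ for the simplexes of $N(\cU)$, with
compatible homomorphisms $A(\Delta)\lo A(\Delta')$ for $\Delta\subset\Delta'$.
Put $A(\emptyset)=0$. Then $\cA(W)=A(\cU(W))$ defines a presheaf on the
non-empty open subsets of $X$. Recall that a \v Cech cochain of $\cA$ on an
open cover $\cV$ assigns an element of $\cA(\cap\tau)$ to each oriented
simplex $\tau$ of $N(\cV)$ of a given dimension.

\begin{proposition}\label{vanish}
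If $\dim_{A(\Delta)}X\leq i$ for all $\Delta$, then $\h^{i+1}(X;\cA)=0$. In
other words, each $(i+1)$-cocycle of $\cA$ on an open cover becomes a
coboundary on some open refinement.
\end{proposition}

\begin{proof}
As $X$ is a compactum, $\h^*(X;\cA)=H^*(X;\cS)$, where $\cS$ is the sheaf
generated by $\cA$ \cite[II.5.10]{god}. Let $\Delta_x$ be the set of members
of $\cU$ that contain $x$ in their interior. Let $O_\Delta$ be the
intersection of the interiors of the members of $\Delta$. If $\Delta_x=\Delta$
and $W$ is open with $x\in W\subset O_\Delta$, then $\cU(W)=\Delta$. Hence on
$X_\Delta=\{x:\Delta_x=\Delta\}$ the sheaf $\cS$ is constant, with group
$A(\Delta)$.

The sets $X_j=\{x:\dim\Delta_x\leq j\}$ are closed. The difference
$X_j\sm X_{j-1}$ is the disjoint union of the sets
$X_\Delta=X_j\cap O_\Delta$, $\dim\Delta=j$, which are open in $X_j$. So the
exact sequence of a closed subset \cite[II.4.10]{god} reads
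$$\bigoplus_{\dim\Delta=j}\h^{i+1}(X_j,X_j\sm X_\Delta;A(\Delta))\lo
H^{i+1}(X_j;\cS)\lo H^{i+1}(X_{j-1};\cS).$$
The left group is zero by (F1). Since $X_{-1}=\emptyset$ and $X_j=X$ for large
$j$, the result follows by induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\cU$ be a cover by closed sets and let $m\in S(\cF)$. Form a finite
CW-complex $L=L(\cU,m)$ from the $n$-skeleton of $N(\cU)$ as follows: for each
$(n+1)$-simplex of $N(\cU)$, attach an $(n+1)$-cell to its boundary by a map
of degree $m$. For a simplex $\Delta$ of $N(\cU)$, let $L_\Delta\subset L$
consist of the $n$-skeleton of $\Delta$ and the cells attached for the
$(n+1)$-faces of $\Delta$.

Each $L_\Delta$ is admissible. Indeed, it has the $n$-skeleton of a simplex,
so it is $(n-1)$-connected. The group $H_n(L_\Delta)$ is generated by the
boundaries of the $(n+1)$-faces of $\Delta$, so $m$ annihilates it.

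For a non-empty set $W$ contained in a member of $\cU$, write
$L[W]=L_{\cU(W)}$. For a point $x$, write $L[x]=L[\{x\}]$. Then
$W'\subset W$ implies $L[W]\subset L[W']$.

\begin{proposition}\label{step}
Let $L=L(\cU,m)$, let $G$, $k$ and $f:A\lo K$ be as in Proposition
\ref{fiber}, and let $\epsilon>0$. Then there are a closed cover $\cU'$ of
mesh $<\epsilon$, a number $m'\in S(\cF)$ and a map $g:L'=L(\cU',m')\lo L$
such that

{\rm(a)} $g(L'[x])\subset L[x]$ for all $x\in X$;

{\rm(b)} $f\circ g:g^{-1}(A)\lo K$ extends over $L'$.
\end{proposition}

\begin{proof}
Take $E$, $\omega$ and $f'$ from Proposition \ref{fiber}. For a cover $\cV$
refining $\cU$ and a simplex $\tau$ of $N(\cV)$, put
$E[\tau]=\omega^{-1}(L[\cap\tau])$. These spaces are simply connected and
increase with $\tau$. Call a map $\phi$ from the $i$-skeleton of $N(\cV)$ to
$E$ {\em carried} if $\phi(\tau)\subset E[\tau]$ for all $\tau$ of
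$\dim\leq i$. For $i\geq2$ such a map has the usual obstruction cocycle
$$c_\phi(\tau)=[\phi|_{\partial\tau}]\in\pi_i(E[\tau]),\qquad\dim\tau=i+1 .$$
We may always pass to a refinement $\cV'$ of $\cV$. If
$\lambda:N(\cV')\lo N(\cV)$ is a simplicial refinement map, then
$\cap\tau\subset\cap\lambda(\tau)$ and hence
$E[\lambda(\tau)]\subset E[\tau]$. So $\phi\circ\lambda$ is carried, and its
obstruction cocycle is the pull-back of $c_\phi$.

By simple connectivity, a carried map exists on the $2$-skeleton of $N(\cV)$
for any open cover $\cV$ refining $\cU$. Suppose that $\cV$ is open and that a
carried map $\phi$ is given on the $i$-skeleton, $2\leq i\leq n$. Reduced
modulo $\cF$-torsion, $c_\phi$ is a \v Cech cocycle of the presheaf defined by
$$A(\Delta)=\bar\pi_i(\omega^{-1}(L_\Delta)).$$
By Propositions \ref{fiber}(ii) and \ref{vanish}, it becomes a coboundary
after we refine $\cV$. Thus there is a cochain $b$, with
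$b(\rho)\in\pi_i(E[\rho])$ for each $i$-simplex $\rho$, such that all values
of $c_\phi-\delta b$ are $\cF$-torsion. Change $\phi$ on each $i$-simplex
$\rho$, within $E[\rho]$ and keeping it fixed on $\partial\rho$, so that
$c_\phi$ is replaced by $c_\phi-\delta b$. Now all values of $c_\phi$ are
$\cF$-torsion. If $i<n$, they are zero by Proposition \ref{fiber}(i), and
$\phi$ extends to a carried map on the $(i+1)$-skeleton.

By induction we arrive at a carried map $\phi$ on the $n$-skeleton whose
obstruction cocycle has $\cF$-torsion values. Refine once more, to a closed
cover $\cU'$ of mesh $<\epsilon$, and choose $m'\in S(\cF)$ with $m'c_\phi=0$.
Consider the cell of $L'=L(\cU',m')$ corresponding to an $(n+1)$-simplex
$\tau$. Its attaching map followed by $\phi$ represents $m'c_\phi(\tau)=0$ in
$\pi_n(E[\tau])$. Hence $\phi$ extends to a map $\psi:L'\lo E$ with
$\psi(L'_\tau)\subset E[\tau]$ for every simplex $\tau$ of $N(\cU')$.

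Set $g=\omega\circ\psi$. For $\tau=\cU'(\{x\})$ we have $x\in\cap\tau$, so
$g(L'[x])\subset L[\cap\tau]\subset L[x]$. This is (a). The map $f'\circ\psi$
is the extension required in (b).
\end{proof}

We now construct complexes $L_j=L(\cU_j,m_j)$ and maps $g_j:L_{j+1}\lo L_j$,
starting with $\cU_1=\{X\}$ and $m_1=1$. Once $L_i$ is constructed, fix a
countable base for it and let $\cB_i$ be the family of complements of finite
unions of basic sets. Each closed subset of $L_i$ is then the intersection of
a decreasing sequence from $\cB_i$. A {\em problem of level $i$} is a class
$$a\in\h^k(B;G),\qquad\text{where }B\in\cB_i,\ \ G\in\sigma,\ \
2\leq k\leq n,\ \ \dim_G X\leq k .$$
The \v Cech groups of a compactum with countable coefficients are countable.
So there are countably many problems of level $i$, and there is at least one
since $0\in\sigma$. List them in a sequence, allowing repetitions.

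Fix in advance a surjection $j\mapsto(i(j),s(j))$ of $\N$ onto $\N\times\N$
with $i(j)\leq j$. Given $L_j$, take the $s(j)$-th problem $a\in\h^k(B;G)$ of
level $i(j)$. Let $A$ be the preimage of $B$ in $L_j$, and represent the
pull-back of $a$ by a map $f:A\lo K(G,k)$. Proposition \ref{step} with
$\epsilon=1/j$ provides $L_{j+1}$ and $g_j$.

Let $Y=\varprojlim(L_j,g_j)$, with projections $q_j:Y\lo L_j$. Then
$\dim Y\leq n+1$. By (b), for each problem $a\in\h^k(B;G)$ of level $i$, the
class $q_i^*a$ on $q_i^{-1}(B)$ extends over $Y$.

Let $G\in\sigma$, $2\leq k\leq n$ and $\dim_G X\leq k$, and let $D\subset Y$
be closed. By the continuity of \v Cech cohomology, each class in $\h^k(D;G)$
comes from $q_i(D)$ for some $i$, and then from some $B\in\cB_i$ containing
$q_i(D)$. So it extends over $Y$, and $\dim_G Y\leq k$ by (F1). By (F2), the
same conclusion holds for every group $G$ with $\dim_G X\leq k$,
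$2\leq k\leq n$.

\medskip
Define
$$Z=\{(x,y)\in X\times Y:\ q_j(y)\in L_j[x]\text{ for all }j\},\qquad
r(x,y)=x .$$
The set $\{(x,l):l\in L_j[x]\}$ is the finite union of the closed sets
$(\cap\Delta)\times(L_j)_\Delta$, so $Z$ is a compactum. If $(x,y)$ and
$(x',y)$ both lie in $Z$, then $L_j[x]$ meets $L_j[x']$ for all $j$. Hence the
simplexes $\cU_j(\{x\})$ and $\cU_j(\{x'\})$ share a vertex, that is, $x$ and
$x'$ lie in one member of $\cU_j$. The meshes tend to zero, so $x=x'$. Thus
$Z$ embeds in $Y$ as a closed subset. It follows that $\dim Z\leq n+1$, and
that $\dim_G Z\leq k$ whenever $\dim_G X\leq k$ and $2\leq k\leq n$.

By (a), each fiber of $r$ is a limit of admissible finite complexes:
$$r^{-1}(x)\cong\varprojlim L_j[x].$$
So it is non-empty and approximately $(n-1)$-connected, and $r$ is a
surjective $UV^{n-1}$-map.

Finally, let $\dim_G X\leq n$. The reduced cohomology of $L_j[x]$ vanishes
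below degree $n$. In degree $n$ we have
$H^n(L_j[x];G)=\operatorname{Hom}(H_n(L_j[x]),G)=0$, because $H_n(L_j[x])$ is
$\cF$-torsion and $G$ is $\cF$-torsion free by Proposition \ref{algebra}(i).
By continuity, the reduced \v Cech cohomology of $r^{-1}(x)$ with coefficients
in $G$ vanishes in degrees $\leq n$. It vanishes in degrees $>n$ because
$\dim_G Z\leq n$. Thus $r$ is $G$-acyclic, and Theorem \ref{main} is proved.
\hfill$\Box$

\end{document}
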